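\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\E{{\mathbb E}}
\newcommand\cA{{\mathcal A}}
\newcommand\cC{{\mathcal C}}
\newcommand\cW{{\mathcal W}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\CS{{\mathfrak C}}
\newcommand\la{\lambda}
\newcommand\ph{\varphi}
\newcommand\ov{\overline}
\newcommand\wt{\widetilde}
\newcommand\IW{{}^IW}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Grif}{Grif}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Cycle formulas and strata-effectivity]
{Cycle formulas and strata-effectivity for $G$-zips}
\author{Claude}
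\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the classes of the strata of the stack of $G$-zips are
dual, up to explicit scalars, to the classes of Deligne-Lusztig
varieties in the compact dual flag variety. It follows that any
product of Schur polynomials in the steps of Hodge filtrations is a
nonnegative combination of strata. This proves the strata-effectivity
conjecture of Cooper and Goldring for all reductive groups,
cocharacters, representations, and primes. We also give a closed
formula for the class of each stratum, as a sum over reduced
factorizations in the Weyl group. On the moduli space of principally
polarized abelian varieties, it expresses the class of every
Ekedahl-Oort stratum in terms of type C Stanley functions.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The stack of $G$-zips of Pink, Wedhorn, and Ziegler \cite{PWZ1, PWZ2}
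classifies a characteristic $p$ analogue of Hodge structures. It has
finitely many strata, which pull back to the Ekedahl-Oort strata on
the special fiber of a Shimura variety of Hodge type. By the work of
Brokemper \cite{Br} and Wedhorn-Ziegler \cite{WZ}, its rational Chow
ring is that of a flag variety $G/P$, and the classes $[Z_w]$ of the
closed strata form a basis. A class is called {\em strata-effective}
if its coordinates in this basis are nonnegative. Cooper and Goldring
\cite[Sec.\ 1.4]{CG} conjectured that the Chern classes of the
Griffiths-Hodge bundle of any representation of $G$ are
strata-effective. Our goal is to prove their conjecture, by finding
the coordinates of an arbitrary class.

The conjecture generalizes the theorem of van der Geer and Ekedahl
\cite{vdG, EvdG} that the Chern classes of the Hodge bundle $\E$ on
the moduli space $\cA_g$ are positive multiples of the classes of the
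$p$-rank strata. It was proved in \cite{CG} for Hilbert modular
varieties, and for a representation of minimal dimension when $G$ and
a Levi subgroup of $P$ have types $(\mathrm{X}_n,\mathrm{X}_{n-1})$
with X classical, or $(\mathrm{G}_2,\mathrm{A}_1)$ with $p\geq 5$. The
same paper treats powers of the first Chern class, provided $p$ is not
too small. One difficulty is that the bundles in question need not be
nef in characteristic $p$; this already happens for $\E$ on $\cA_2$.

We prove that the coefficient of $[Z_w]$ in a class $\eta$ is the
degree of $\eta$ on the closed Deligne-Lusztig variety $\ov{X}_w$,
divided by the Euler characteristic of the open variety $X_w$ (Theorem
\ref{inversion}). Strata-effectivity thus becomes a numerical
condition on $G/P$, where the duals of the Hodge bundles are globally
generated. We obtain the conjecture with no restriction on the prime,
and more generally the strata-effectivity of all Schubert classes,
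suitably signed, and of all products of Schur polynomials in Hodge
bundles (Theorem \ref{effective}).

The opposite problem is to compute $[Z_w]$. Ekedahl and van der Geer
\cite{EvdG} (for $\cA_g$) and Wedhorn and Ziegler \cite{WZ} (for any
$G$) do this by an algorithm, which determines a class on a flag
space, pushes it forward, and divides by a degree. Theorem \ref{cycle}
replaces these steps by a closed formula. On $\cA_g$ it becomes a sum
of type C Stanley functions of the virtual bundle $\E^{(p)}-\E$, with
powers of $p$ as coefficients (Theorem \ref{siegel}). To our knowledge,
no such formula was available for general strata, even on $\cA_g$.

The proofs are independent of the Lie type. We write both families of
classes as specializations of double Schubert classes, and compare
them through reduced factorizations in the nilCoxeter algebra of
divided differences. The closest precedent is due to Hansen \cite{Ha}
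and Kim \cite[Sec.\ 3.2]{Ki}. To prove that the classes $[\ov{X}_w]$
are linearly independent, they use the fact that Deligne-Lusztig
varieties miss the Lang preimages of suitable opposite Bruhat cells.
When $P$ is a Borel subgroup, this is the vanishing half of our
duality. We also use the flag space of \cite{EvdG, GK} and the
description of its minimal strata in \cite{Ko, WZ}. A different link
between Ekedahl-Oort and Deligne-Lusztig stratifications, through
period maps, is found in \cite{A}.

Section \ref{prelims} fixes our conventions for flag varieties and
$G$-zips, and Section \ref{dlc} establishes two identities in the Chow
ring of $G/B$. The inversion formula and the conjecture are proved in
Section \ref{inv}, and the closed formulas in Section \ref{cyc}.

\section{Flag varieties and $G$-zips}
\label{prelims}

Let $q$ be a power of a prime $p$, let $k$ be an algebraic closure of
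$\F_q$, and let $G$ be a connected reductive group over $\F_q$, with
Frobenius endomorphism $\ph$. We work over $k$, and all Chow groups
have rational coefficients. Fix a $\ph$-stable maximal torus and Borel
subgroup $T\subset B$, with root system $R$ and Weyl group $W$. The
roots of $B$ are taken to be {\em negative}, and $B^+$ denotes the
opposite Borel subgroup. We write $\ell$ for the length function,
$w_0$ for the longest element, and $\dot{w}$ for a representative of
$w\in W$ in $G$. A product of elements of $W$ is {\em reduced} if its
length is the sum of the lengths of its factors.

We need the following facts from \cite{BGG, De}. Let $S$ be the
symmetric algebra of $X^*(T)\otimes\Q$, and let $H$ be its quotient by
the ideal generated by the $W$-invariants of positive degree. Sending a
character $\chi$ to $c_1(G\times^Bk_\chi)$ identifies $H$ with
$A^*(G/B)=A^*(G/T)$. The divided differences $\partial_s=(1-s)/\alpha_s$
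act on $S$ and $H$. They generate the nilCoxeter algebra, which has a
basis $\{\partial_w\}_{w\in W}$ with $\partial_u\partial_v=\partial_{uv}$
if the product $uv$ is reduced, and $\partial_u\partial_v=0$ otherwise.
For a character $\chi$ and $f\in S$ we have
\begin{equation}
\label{chev}
\partial_u(\chi f)=u(\chi)\,\partial_uf+\sum_\beta
\langle\chi,\beta^\vee\rangle\,\partial_{us_\beta}f,
\end{equation}
summed over the positive roots $\beta$ with $\ell(us_\beta)=\ell(u)-1$.
The degree map $\int:H\to\Q$ is induced by $\partial_{w_0}$, and each
$\partial_s$ is self-adjoint for the pairing $\int fg$. The Schubert
classes $\sigma_u\in H^{\ell(u)}$ satisfy
$\int\sigma_u\sigma_{w_0v}=\delta_{uv}$ and
$w_0\sigma_u=(-1)^{\ell(u)}\sigma_{w_0uw_0}$. Moreover,
$\partial_v\sigma_u=\sigma_{uv^{-1}}$ if
$\ell(uv^{-1})=\ell(u)-\ell(v)$, and $\partial_v\sigma_u=0$ otherwise.

Let $\Phi$ be the automorphism of the rings $S$ and $H$ given on
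characters by $\chi\mapsto\chi\circ\ph$. On characters we have
$\Phi=q\tau$, where $\tau$ has finite order and permutes the positive
roots. The Frobenius acts on $W$ by $\ph(u)=\tau^{-1}u\tau$, and
\begin{equation}
\label{frob}
u\Phi=\Phi\,\ph(u),\qquad
\partial_u\Phi=q^{\ell(u)}\Phi\,\partial_{\ph(u)},\qquad
\Phi\,\sigma_{\ph(u)}=q^{\ell(u)}\sigma_u.
\end{equation}

Let $\mu$ be a cocharacter of $G$ over $k$. After conjugation, we may
assume that $\mu$ is a dominant cocharacter of $T$. Let $L$ be its
centralizer, and let $P=LU\supset B$ and $P^+=LU^+$ be the parabolic
subgroups of nonpositive and nonnegative $\mu$-weights. Denote by $I$,
$R_I$, $W_I$, and $w_I$ the simple reflections, roots, Weyl group, and
longest Weyl group element of $L$. Let $\IW$ be the set of $w\in W$ such
that $w^{-1}$ preserves the sign of every root in $R_I$; these are the
minimal representatives of the cosets $W_Iw$. Pullback along
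$\pi:G/B\to G/P$ identifies $A^*(G/P)$ with $H^{W_I}$, and
$\pi^*\pi_*=\partial_{w_I}$. The $\sigma_u$ with $u^{-1}\in\IW$ form a
basis of $H^{W_I}$.

The {\em zip group}
\[
E:=\{(au,\ph(a)u')\ :\ a\in L,\ u\in U,\ u'\in\ph(U^+)\}
\]
acts on $G$ by $(x,y)\cdot g=xgy^{-1}$, and the {\em stack of $G$-zips}
of type $\mu$ is $\cZ:=[E\backslash G]$. Put $z:=\ph(w_I)w_0$.
According to \cite[Thm.\ 7.5]{PWZ1}, the elements $\dot{v}\dot{z}^{-1}$
with $v\in\IW$ represent the $E$-orbits in $G$, and the orbit of
$\dot{v}\dot{z}^{-1}$ has dimension $\dim P+\ell(v)$. We prefer to index
the orbits by codimension. The map $w\mapsto w^\vee:=w_Iww_0$ is an
involution of $\IW$, and $w^\vee z^{-1}=w_Iw\ph(w_I)^{-1}$. By Lang's
theorem for $T$, the orbit indexed by $w^\vee$ is therefore
$E\cdot\dot{w}$. We let $Z_w$ denote its closure, which has codimension
$\ell(w)$ in $G$.

Embed $L$ in $E$ by $a\mapsto(a,\ph(a))$. The Lang map $g\mapsto
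g^{-1}\ph(g)$ induces a smooth morphism $\Lambda:G/L\to\cZ$, and
$\Lambda^*$ is an isomorphism of Chow rings. Indeed, $A_E^*(G)=A_L^*(G)$
because $E$ is the semidirect product of $L$ and a smooth connected
unipotent group. The Lang map is an $L$-equivariant $G^\ph$-torsor, so
$A_L^*(G)=A^*(G/L)^{G^\ph}$, and $G^\ph$ acts trivially here because $G$
is connected. As $G/L\to G/P$ is an affine bundle, we recover the
identification
\begin{equation}
\label{chow}
A^*(\cZ)=A^*(G/P)=H^{W_I}
\end{equation}
of \cite{Br, WZ}. A $P$-module $M$ defines an automorphic bundle
$\cW(M)$ on $\cZ$ through the first projection $E\to P$. We have
$\Lambda^*\cW(M)=G\times^LM$, so (\ref{chow}) matches the Chern classes
of $\cW(M)$ with those of $G\times^PM$. In particular, they depend only
on the $L$-module $M$.

\section{Duality for Deligne-Lusztig classes}
\label{dlc}

\subsection{Relative position classes}

Let $K_w\in H\otimes H$ be the class of the locus of pairs $(gB,g'B)$
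with $g^{-1}g'\in\ov{B\dot{w}B}$. It is well known (see
\cite[Sec.\ 3.3]{Ki} or \cite[Sec.\ 2]{WZ}) that
\begin{equation}
\label{Kw}
K_w=\sum_{y\in W}\partial_w(\sigma_{w_0y})\otimes\sigma_y.
\end{equation}
Since the $\partial_s$ are self-adjoint, we have
\begin{equation}
\label{twosided}
(\partial_u\otimes\partial_{v^{-1}})K_w=
\begin{cases}
K_{uwv} & \text{if the product $u\cdot w\cdot v$ is reduced},\\
0 & \text{otherwise}.
\end{cases}
\end{equation}

\begin{defn}
For a graded ring automorphism $\Psi$ of $H$, we let $Y_w(\Psi)\in H$ be
the image of $K_w$ under the map $f\otimes g\mapsto f\cdot\Psi(g)$.
\end{defn}

For $v,y\in W$, consider the preimage of the locus defining $K_v$ under
the morphism $gT\mapsto(gB,\ph(g)\dot{y}B)$ from $G/T$ to $G/B\times
G/B$. The second component of this morphism induces the map $\Phi y$ on
$H$. The composite morphism from $G/T$ to $[B\backslash G/B]$ is smooth,
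since the Lang map is \'etale. Hence the preimage is reduced, and
\begin{equation}
\label{lang}
\bigl[\{gT\ :\ g^{-1}\ph(g)\,\dot{y}\in\ov{B\dot{v}B}\}\bigr]=Y_v(\Phi y).
\end{equation}
The Deligne-Lusztig variety $X_w:=\{gB : g^{-1}\ph(g)\in B\dot{w}B\}$ has
pure dimension $\ell(w)$, and the case $y=1$ of (\ref{lang}) is the
formula $[\ov{X}_w]=Y_w(\Phi)$ of \cite{Ki}.

\begin{prop}
\label{orth}
If $\ell(u)=\ell(v)$, then for every $\Psi$ we have
\[
\int Y_u(\Psi)\,Y_{vw_0}(\Psi w_0)=\delta_{uv}\Tr(\Psi u^{-1}\,|\,H).
\]
\end{prop}
\begin{proof}
Choose homogeneous bases $\{b_i\}$ and $\{b_i'\}$ of $S$ over $S^W$ which
are dual for the pairing $\partial_{w_0}(fg)$. Then
$\wt{K}_u:=\sum_i\partial_u(b_i)\otimes b_i'$ is a lift of $K_u$ to
$S\otimes_{S^W}S$. An element of this ring is determined by its images
under the homomorphisms $\loc_x(f\otimes g):=f\cdot x(g)$, for $x\in W$.
Let $D$ be the product of the positive roots, so that
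$\partial_{w_0}=D^{-1}\sum_x(-1)^{\ell(x)}x$. For $f\in S$ we have
\[
\partial_uf=\sum_i\partial_u(b_i)\,\partial_{w_0}(b_i'f)
=D^{-1}\sum_{x\in W}(-1)^{\ell(x)}\loc_x(\wt{K}_u)\,x(f).
\]
Comparing this with the expansion of $\partial_u$ along a reduced word
shows that $\loc_x(\wt{K}_u)=0$ unless $x\leq u$ in the Bruhat order, and
that $\loc_u(\wt{K}_u)$ is the product of the roots $\alpha>0$ with
$u^{-1}\alpha>0$.

Set $K:=\wt{K}_u\cdot(1\otimes w_0)\wt{K}_{vw_0}$. Then
$\loc_x(K)=\loc_x(\wt{K}_u)\loc_{xw_0}(\wt{K}_{vw_0})$ vanishes unless
$v\leq x\leq u$. Thus $K=0$ if $u\neq v$. If $u=v$, the only nonzero
value is $\loc_u(K)=D$, and therefore $K=(1\otimes u^{-1})\wt{K}_1$.
Applying $f\otimes g\mapsto\int f\cdot\Psi(g)$ to this element gives
$\sum_y\int\sigma_{w_0y}\cdot\Psi u^{-1}(\sigma_y)$, which is the stated
trace.
\end{proof}

\subsection{Traces and Gysin images}

For $w\in W$, define a Frobenius endomorphism of $G$ by
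$\ph_w(g):=\dot{w}\ph(g)\dot{w}^{-1}$, and set
\[
n_w:=|G^\ph|_{p'}\,/\,|T^{\ph_w}|,
\]
where the subscript $p'$ indicates the part prime to $p$. We claim that
\begin{equation}
\label{trace}
\Tr(\Phi w^{-1}\,|\,H)=(-1)^{\ell(w)}n_w.
\end{equation}
The graded representations $S$ and $S^W\otimes H$ of the finite group
generated by $W$ and $\tau$ are isomorphic. Taking graded traces of
$\tau w^{-1}$, we see that $\Tr(\Phi w^{-1}\,|\,H)\det(1-q\tau w^{-1})$
is independent of $w$, the determinant being taken on $X^*(T)\otimes\Q$.
This determinant has absolute value $|T^{\ph_w}|$. Its sign is that of
$(-1)^{\ell(w)}\det(-\tau)$, because $\tau w^{-1}$ has finite order and
$q>1$. For $w=1$, equation (\ref{frob}) gives
$\Tr(\Phi\,|\,H)=|(G/B)^\ph|=n_1$, and the claim follows. By
\cite[Thm.\ 7.1]{DL}, the number (\ref{trace}) is the Euler
characteristic of $X_w$.

Proposition \ref{orth} with $\Psi=\Phi$ now shows that any $\eta\in H^c$
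satisfies
\begin{equation}
\label{borel}
\eta=\sum_{\ell(x)=c}\frac{(-1)^c}{n_x}
\Bigl(\int_{\ov{X}_x}\eta\Bigr)\,Y_{xw_0}(\Phi w_0).
\end{equation}
To pass from $B$ to $P$, we compute the images of the classes
$[\ov{X}_w]$ in $G/P$.

\begin{prop}
\label{gysin}
For every $w\in W$, we have
\[
\partial_{w_I}Y_w(\Phi)=\sum_aq^{\ell(a)}\,Y_{w_Iaw\ph(a)^{-1}}(w_I\Phi),
\]
summed over all $a\in W_I$ such that the product $(w_Ia)\cdot
w\cdot\ph(a)^{-1}$ is reduced.
\end{prop}
\begin{proof}
We use the Leibniz rule
\begin{equation}
\label{leibniz}
\partial_{w_I}(fg)=\sum_{a\in W_I}\partial_{w_Ia}(f)\cdot w_I\partial_a(g),
\end{equation}
which is the algebraic form of the known duality between equivariant
Schubert classes and their opposites. To check it, denote the right hand
side by $\{f,g\}$, and let $\chi$ be a character. By (\ref{chev}), both
$\{\chi f,g\}$ and $\{f,\chi g\}$ are equal to
\[
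\sum_a w_Ia(\chi)\,\partial_{w_Ia}(f)\cdot w_I\partial_a(g)+
\sum_{a,\beta}\langle\chi,\beta^\vee\rangle\,
\partial_{w_Ias_\beta}(f)\cdot w_I\partial_a(g),
\]
where the second sum is over $a\in W_I$ and positive $\beta\in R_I$ with
$\ell(as_\beta)=\ell(a)+1$. Hence
$\{f,g\}=\{fg,1\}=\partial_{w_I}(fg)$.

By (\ref{leibniz}) and (\ref{frob}), we have
\[
\partial_{w_I}(f\cdot\Phi g)=\sum_{a\in W_I}q^{\ell(a)}\,
\partial_{w_Ia}(f)\cdot w_I\Phi(\partial_{\ph(a)}g).
\]
Apply this to the terms $f\otimes g$ of $K_w$, and use (\ref{twosided}).
\end{proof}

\section{Inversion formula for zip strata}
\label{inv}

\subsection{Twisted conjugation and the classes of strata}

For $w\in W$, let $\theta_w:=\tau w^{-1}$, viewed as a permutation of
$R$. The endomorphism $\ph_w$ maps the root subgroup of $\theta_w\alpha$
onto that of $\alpha$, and $\theta_{aw\ph(a)^{-1}}=a\theta_wa^{-1}$ for
$a\in W$. If $w\in\IW$, then $\theta_w$ preserves the sign of every root
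in $R_I$. In this case, we let $R_w$ be the largest $\theta_w$-stable
subset of $R_I$. It is a root subsystem, and we write $W(R_w)$ for its
Weyl group.

The next statement belongs to the theory of twisted conjugation by
parabolic subgroups \cite{He, PWZ1}. We include a short proof.

\begin{prop}
\label{unique}
Let $w,w'\in\IW$ and $a\in W_I$ satisfy $w'=aw\ph(a)^{-1}$. Then $w'=w$
and $a\in W(R_w)$.
\end{prop}
\begin{proof}
Put $\theta:=\theta_w$ and $\theta':=\theta_{w'}=a\theta a^{-1}$. Let
$N\subset R_I$ be the set of roots whose sign is changed by $a$. If
$\alpha\in N$, then $\theta\alpha$ has the sign of $\alpha$, while
$a\theta\alpha=\theta'a\alpha$ has the sign of $a\alpha$. Therefore $N$
is $\theta$-stable, and so $N\subset R_w$. Since $a$ is a product of
reflections in roots of $N$, it lies in $W(R_w)$. Now $\theta$ permutes
$R_w$, preserving signs and the subset $N$. Hence $\theta^{-1}a\theta$
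and $a$ are elements of $W(R_w)$ with the same inversions in $R_w$. They
are thus equal, which gives $\theta'=\theta$.
\end{proof}

For $w\in\IW$, we define
\[
\gamma_w:=\sum_{a\in W_I,\ aw\ph(a)^{-1}=w}q^{\ell(a)}.
\]
The following description of $[Z_w]$ is essentially that of \cite{Ko,
WZ}. As our result depends on the signs and multiplicities in it, we give
the proof in the present conventions.

\begin{prop}
\label{class}
For every $w\in\IW$, we have
$\gamma_w[Z_w]=\partial_{w_I}Y_{w^\vee}(w_I\Phi w_0)$.
\end{prop}
\begin{proof}
Put $v:=w^\vee$ and $B_L:=B\cap L$, and let $E'$ be the subgroup of $E$
of pairs whose first entry lies in $B$. The second entry of such a pair
lies in $\ph(B_L)\ph(U^+)=\dot{z}B\dot{z}^{-1}$. Hence
$C^\circ:=B\dot{v}B\dot{z}^{-1}$ and its closure $C$ are $E'$-stable. As
$E/E'=L/B_L$, we have a proper $E$-equivariant morphism
\[
m:E\times^{E'}C=L\times^{B_L}C\to G,\qquad (a,g)\mapsto ag\ph(a)^{-1}.
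\]
The source of $m$ is irreducible of dimension $\dim P+\ell(v)=\dim Z_w$,
and its image contains $\dot{v}\dot{z}^{-1}$. So $m$ is generically
finite onto $Z_w$, and the pushforward of $[C]$ along $[E'\backslash
G]\to\cZ$ is $\deg(m)[Z_w]$. The base change of the latter morphism along
$\Lambda$ is $G/B_L\to G/L$, which is also a base change of $\pi$. By
(\ref{lang}), the class $[C]$ pulls back to $Y_v(\Phi z)=Y_v(w_I\Phi
w_0)$. It remains to prove that $\deg(m)=\gamma_w$.

By equivariance, $m$ is finite and flat over the orbit of $\dot{w}$, so
$\deg(m)$ is the length of the fiber over $\dot{w}$. The boundary of $C$
does not contribute to this fiber, for dimension reasons. Set
$B_L^+:=B^+\cap L$, $B_1:=B_L^+U$, and $B_2:=\ph_w(B^+)$. The Borel
subgroups $B_1$ and $B_2$ both meet $L$ in $B_L^+$, and
$C^\circ=\dot{w}_IB_1\dot{w}B^+\ph(\dot{w}_I)^{-1}$. After replacing $a$
by $a\dot{w}_I^{-1}$, the fiber becomes the scheme
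\[
\Sigma:=\{aB_L^+\in L/B_L^+\ :\ a^{-1}\ph_w(a)\in B_1B_2\}.
\]

Define $P_0:=L$ and $P_{i+1}:=L\cap\ph_w(P_iU^+)$. By induction, $P_i$ is
a parabolic subgroup of $L$ containing $B_L^+$, and the roots of its Levi
factor are the $\alpha$ such that $\theta_w^j\alpha\in R_I$ for $0\leq
j\leq i$. For large $i$, this factor is a $\ph_w$-stable standard Levi
subgroup $L_w$ with root system $R_w$. Suppose that $a\in P_i$ and
$a^{-1}\ph_w(a)=b_1b_2$, with $b_j\in B_j$. Then
$ab_1=\ph_w(a)b_2^{-1}$ lies in $P\cap\ph_w(P_iU^+)$. The projection
$P\to L$ maps this group to $P_{i+1}$ and maps $b_1$ into $B_L^+$, so
$a\in P_{i+1}$. It follows that every point of $\Sigma$ is represented by
some $a\in L_w$.

Let $B_w:=B^+\cap L_w$, a $\ph_w$-stable Borel subgroup of $L_w$. The
Bruhat decomposition gives $L_w\cap B_1B_2=B_w$, and hence the points of
$\Sigma$ are those of $(L_w/B_w)^{\ph_w}$. Their number is $\sum
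q^{\ell(a)}$, summed over the $\ph_w$-fixed elements $a$ of $W(R_w)$.
This sum is $\gamma_w$, by Proposition \ref{unique}.

Finally, the group $L_w^{\ph_w}$ acts on the scheme $\Sigma$, and is
transitive on its points by Lang's theorem. Since $\ph_w$ has zero
differential, the tangent space to $\Sigma$ at the base point is
\[
\bigl(\Lie L\cap(\Lie B_1+\Lie B_2)\bigr)/\Lie B_L^+=0.
\]
Therefore $\Sigma$ is reduced, of length $\gamma_w$.
\end{proof}

\subsection{Dual bases and main theorem}

Using (\ref{chow}), we regard classes on $\cZ$ as elements of $H$, so
that they may be integrated over subvarieties of $G/B$.

\begin{thm}
\label{inversion}
If $w,x\in\IW$ have the same length $c$, then
\begin{equation}
\label{dual}
\int_{\ov{X}_x}[Z_w]=(-1)^c\,n_w\,\delta_{xw}.
\end{equation}
Consequently, every class $\eta\in A^c(\cZ)$ satisfies
\begin{equation}
\label{inveq}
\eta=\sum_{w\in\IW,\ \ell(w)=c}\frac{(-1)^c}{n_w}
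\Bigl(\int_{\ov{X}_w}\eta\Bigr)[Z_w].
\end{equation}
\end{thm}
\begin{proof}
The operator $\partial_{w_I}$ is self-adjoint, so Propositions
\ref{class} and \ref{gysin} give
\[
\gamma_w\int_{\ov{X}_x}[Z_w]=\sum_aq^{\ell(a)}\int
Y_{w_Iax\ph(a)^{-1}}(w_I\Phi)\,Y_{w_Iww_0}(w_I\Phi w_0),
\]
summed over the $a\in W_I$ for which $(w_Ia)\cdot x\cdot\ph(a)^{-1}$ is
reduced. Such a product has length $\ell(w_I)+c=\ell(w_Iw)$. We may thus
apply Proposition \ref{orth} with $\Psi=w_I\Phi$, and find that the term
indexed by $a$ vanishes unless $ax\ph(a)^{-1}=w$. By Proposition
\ref{unique}, this equation forces $x=w$.

Suppose now that $x=w$ and $aw\ph(a)^{-1}=w$. The product $(w_Ia)\cdot
w\cdot\ph(a)^{-1}$ equals $w_Iw$, hence is reduced. By (\ref{trace}), the
corresponding integral is
\[
\Tr(w_I\Phi w^{-1}w_I\,|\,H)=(-1)^cn_w.
\]
The sum of $q^{\ell(a)}$ over these elements $a$ is $\gamma_w$, which
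proves (\ref{dual}). The number of $w\in\IW$ of length $c$ is $\dim
A^c(G/P)$, so the $[Z_w]$ form a basis and (\ref{inveq}) follows.
\end{proof}

Let $V$ be a representation of $G$ over $k$, with $\mu$-weight spaces
$V_b$. The steps $\Fil^aV:=\bigoplus_{b\leq -a}V_b$ of the Hodge
filtration are $P$-submodules of $V$. Following \cite[Sec.\ 3.1]{Go} and
\cite{CG}, the {\em Griffiths-Hodge bundle} is
$\Grif(V):=\cW(\bigoplus_a\Fil^aV)$, where the sum is over the $a$ with
$0\neq\Fil^aV\neq V$. For a partition $\nu$ and a vector bundle $\cW$,
we write $s_\nu(\cW):=\det(c_{\nu_i+j-i}(\cW))$.

\begin{thm}
\label{effective}
A class $\eta\in A^c(\cZ)$ is strata-effective if and only if
$(-1)^c\int_{\ov{X}_w}\eta\geq 0$ for all $w\in\IW$ of length $c$. The
following classes are strata-effective:

\smallskip
\noindent
{\em (a)} $(-1)^{\ell(y)}\sigma_y$, for every Schubert class $\sigma_y$
of $G/P$;

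\smallskip
\noindent
{\em (b)} $s_{\nu^1}(\cW(M_1))\cdots s_{\nu^r}(\cW(M_r))$, for any
partitions $\nu^i$ and any $P$-submodules $M_i$ of representations of
$G$;

\smallskip
\noindent
{\em (c)} all Chern classes of $\Grif(V)$, for every representation $V$
of $G$.
\end{thm}
\begin{proof}
The criterion is immediate from (\ref{inveq}), as $n_w>0$. On a
projective homogeneous variety, effective classes of complementary
dimension have nonnegative intersection number, in any characteristic
\cite{Kl}. This proves (a).

For (b), note that $G\times^PM_i$ is a subbundle of a trivial bundle. Its
dual is therefore the pullback of the universal quotient bundle on a
Grassmannian. Let $f$ be the resulting morphism from $G/B$ to the product
of these $r$ Grassmannians. By the Giambelli formula, the class in (b)
equals $(-1)^cf^*\omega$, where $c=\sum|\nu^i|$ and $\omega$ is a
Schubert class or zero. Since $f_*[\ov{X}_w]$ is effective, we have
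$\int_{\ov{X}_w}f^*\omega\geq 0$, as required. Part (c) is a special case
of (b), because $\bigoplus_a\Fil^aV$ is a $P$-submodule of a direct sum
of copies of $V$.
\end{proof}

Part (c) of Theorem \ref{effective} is the conjecture of Cooper and
Goldring.

\begin{remark}
The coefficients in (a) have a subtraction-free expression. By (\ref{Kw})
and (\ref{frob}), the coefficient of $[Z_w]$ in
$(-1)^{\ell(y)}\sigma_y$ is
\[
\frac{1}{n_w}\sum_uq^{\ell(u)}\int\sigma_y\,\sigma_u\,
\sigma_{w_0\ph(u)w^{-1}},
\]
summed over all $u\in W$ such that the product $\ph(u)\cdot w^{-1}$ is
reduced.
\end{remark}

\begin{example}
\label{shimura}
If $\zeta:X\to\cZ$ is smooth, then $\zeta^*[Z_w]$ is the class of the
reduced preimage of $Z_w$, so Theorem \ref{effective} pulls back to $X$.
This applies to the special fiber of a Shimura variety of Hodge type with
hyperspecial level at $p$ \cite{Zh}, and to its suitable toroidal
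compactifications \cite{GK, A}. There, every product of Schur polynomials
in the Hodge bundle is a nonnegative combination of closed Ekedahl-Oort
strata. The same holds for the subbundles of the Hodge bundle cut out by
subrepresentations of $G$, which proves the second conjecture of
\cite[Sec.\ 1.4]{CG}.
\end{example}

\begin{example}
Let $G$ be the restriction of scalars of $\mathrm{SL}_2$ from $\F_{q^d}$
to $\F_q$, and let $P=B$. Then $H$ has generators $h_i$, for $i\in\Z/d$,
with $h_i^2=0$ and $\Phi h_i=qh_{i+1}$. The Hodge line bundles have
classes $-h_i$. Identifying $W$ with the set of subsets $J\subset\Z/d$,
we have
\[
[\ov{X}_J]=\prod_{i\notin J}(h_i+qh_{i+1})\quad\mathrm{and}\quad
n_J=q^d+(-1)^{|J|}.
\]
When $|J'|=|J|$, the coefficient of $[Z_J]$ in $\prod_{i\in J'}(-h_i)$
is therefore the coefficient of $\prod_{i\notin J'}h_i$ in $[\ov{X}_J]$,
divided by $n_J$. This is the Hilbert modular case, which was settled in
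\cite{CG}. For $d=1$ we get $[Z_J]=(q-1)(-h_1)$ when $J$ is nonempty, the
familiar class of the supersingular locus on a modular curve.
\end{example}

\section{Cycle formulas for zip strata}
\label{cyc}

\subsection{Cyclic shifts and main theorem}

The following operation is standard in the study of twisted conjugacy
classes \cite{He}; compare the shuffles of \cite{EvdG}.

\begin{defn}
Let $x\in W$ and $s\in I$. If $\ell(sx)<\ell(x)=\ell(sx\ph(s))$, we call
the passage from $x$ to $sx\ph(s)$ a {\em shift}. For $w\in\IW$, let
$\cC(w)$ be the set of all $x\in W$ which can be carried to $w$ by a
sequence of shifts, possibly empty.
\end{defn}

\begin{thm}
\label{cycle}
Let $w\in\IW$. For each $x\in\cC(w)$, all sequences of shifts from $x$ to
$w$ have the same number $d(x)$ of steps, and
\begin{equation}
\label{cyceq}
[Z_w]=\sum_{x\in\cC(w)}q^{d(x)}\sum_{u\ph(v)=x}(-q)^{\ell(v)}\,
\sigma_{u^{-1}}\sigma_v,
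\end{equation}
where the inner sum is over all reduced factorizations $u\cdot\ph(v)$ of
$x$.
\end{thm}
\begin{proof}
Put $c:=\ell(w)$ and $\eta:=[Z_w]$. For $x\in W$ of length $c$, let
\[
e(x):=(-1)^cn_w^{-1}\int\eta\,Y_x(\Phi).
\]
Suppose that $s\in I$ and $\ell(sx)<\ell(x)$, so that
$K_x=(\partial_s\otimes 1)K_{sx}$. As $\eta$ is $s$-invariant and
$\partial_s$ is self-adjoint, equation (\ref{frob}) gives
\[
\int\eta\cdot\partial_sf\cdot\Phi g=
q\int\eta\cdot f\cdot\Phi(\partial_{\ph(s)}g)
\]
for all $f,g\in H$. We deduce from (\ref{twosided}) that
$e(x)=q\,e(sx\ph(s))$ if $\ell(sx\ph(s))=c$, and that $e(x)=0$ otherwise.

Since $e(w)=1$ by (\ref{dual}), a sequence of $d$ shifts from $x$ to $w$
implies that $e(x)=q^d$. Thus $d(x)$ is well defined. Conversely, assume
that $e(x)\neq 0$. If $x\notin\IW$, then some $s\in I$ satisfies
$\ell(sx)<\ell(x)$, and so $x$ admits a shift, which divides the value of
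$e$ by $q$. On repeating this we never meet the same element twice, hence
we arrive at an element of $\IW$ on which $e$ is nonzero. By
(\ref{dual}), this element is $w$. We conclude that $e(x)=0$ for
$x\notin\cC(w)$.

For $x\in\cC(w)$, the operators $\Phi x^{-1}$ and $\Phi w^{-1}$ are
conjugate, so $n_x=n_w$. Equation (\ref{borel}) now gives
\[
[Z_w]=\sum_{x\in\cC(w)}q^{d(x)}\,Y_{xw_0}(\Phi w_0).
\]
Finally, substituting $y=w_0vw_0$ in (\ref{Kw}) yields the Cauchy formula
\[
(1\otimes w_0)K_{xw_0}=\sum_{v\in W}(-1)^{\ell(v)}
\partial_{xw_0}(\sigma_{vw_0})\otimes\sigma_v
=\sum_{uv=x}(-1)^{\ell(v)}\sigma_{u^{-1}}\otimes\sigma_v,
\]
where the last sum is over reduced factorizations. Replace $v$ by
$\ph(v)$ and apply (\ref{frob}) to obtain (\ref{cyceq}).
\end{proof}

\begin{example}
Let $G=\mathrm{GL}_3$, $I=\{s_2\}$, and $w=s_1s_2$. Then
$\cC(w)=\{s_1s_2,s_2s_1\}$ and $d(s_2s_1)=1$. Put
$\sigma:=\sigma_{s_2s_1}$ and $\sigma':=\sigma_{s_1s_2}$, so that
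$\sigma_{s_1}\sigma_{s_2}=\sigma+\sigma'$. Formula (\ref{cyceq}) reads
\[
[Z_w]=\bigl(\sigma-q(\sigma+\sigma')+q^2\sigma'\bigr)+
q\bigl(\sigma'-q(\sigma+\sigma')+q^2\sigma\bigr)=(q-1)(q^2-1)\,\sigma.
\]
Only the full sum is $W_I$-invariant.
\end{example}

\subsection{Stanley functions and the Siegel case}

Let $q=p$ and $G=\mathrm{GSp}_{2g}$, with $G/P$ the Lagrangian
Grassmannian. The Weyl group $W_g$ has generators
$s_0,s_1,\ldots,s_{g-1}$, and $I=\{s_1,\ldots,s_{g-1}\}$. The Hodge
bundle $\E$ corresponds under (\ref{chow}) to the tautological subbundle.
Its Chern classes $\la_i$ satisfy $c(\E)c(\E^\vee)=1$, and its Frobenius
twist has $c_i(\E^{(p)})=p^i\la_i$. The strata of $\cZ$ pull back to the
Ekedahl-Oort strata of $\cA_g\otimes k$ and of its toroidal
compactifications, as in Example \ref{shimura}.

Let $\Gamma=\Q[Q_1,Q_2,\ldots]$ be the ring of Schur $Q$-functions in the
variables $Z=(z_1,z_2,\ldots)$. The {\em type C Stanley function}
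$F_x\in\Gamma$ of \cite{BH, FK, La} is the coefficient of $\partial_x$ in
the product
\[
\prod_{i\geq 1}(1+z_i\partial_{s_{g-1}})\cdots(1+z_i\partial_{s_0})
(1+z_i\partial_{s_0})\cdots(1+z_i\partial_{s_{g-1}}).
\]
It does not depend on $g$. The definition and the symmetry of $F_x$ imply
that
\begin{equation}
\label{coprod}
F_{x^{-1}}=F_x\quad\mathrm{and}\quad
F_x(Z,Z')=\sum_{uv=x}F_u(Z)F_v(Z'),
\end{equation}
with the sum over reduced factorizations.

We also need the following results of Billey and Haiman \cite{BH}. Their
Schubert polynomials $\CS_y$, for $y\in\bigcup_nW_n$, form a basis of the
polynomial ring $\Gamma[t_1,t_2,\ldots]$, and $\CS_y$ specializes to
$F_y$ when all $t_i=0$. The elements $y$ with no right descent other than
$s_0$ are indexed by strict partitions $\nu$; we denote them by $y_\nu$.
We have $\CS_{y_\nu}=Q_\nu\in\Gamma$, and $y_\nu\in W_n$ if and only if
$\nu_1\leq n$. For each $n$, there is a ring homomorphism $\rho_n$ from
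$\Gamma[t_1,t_2,\ldots]$ to the ring $H$ of $\mathrm{GSp}_{2n}$ which
sends $\CS_y$ to $\sigma_y$ if $y\in W_n$, and to zero otherwise. In
particular, $\rho_n(Q_i)=c_i(\E^\vee)$.

For a strict partition $\nu$ with $\nu_1\leq g$, the element
$w_\nu:=y_\nu^{-1}$ lies in $\IW$, and we write $Z_\nu$ for the
corresponding closed stratum.

\begin{thm}
\label{siegel}
For every strict partition $\nu$ with $\nu_1\leq g$, we have
\begin{equation}
\label{siegeleq}
[Z_\nu]=\sum_{x\in\cC(w_\nu)}p^{d(x)}\,F_x(\E^{(p)}-\E),
\end{equation}
where $F_x(\E^{(p)}-\E)$ is the image of $F_x$ under the homomorphism
$Q_i\mapsto c_i(\E^{(p)}-\E)$. The set $\cC(w_\nu)$ and the exponents
$d(x)$ are independent of $g$.
\end{thm}
\begin{proof}
Here $\ph$ acts trivially on $W$, so a shift moves the first letter of a
reduced word to the end. It therefore preserves the set of simple
reflections which occur in the reduced words, and the last assertion
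follows. Consider the element
\[
\Theta:=\sum_{x\in\cC(w_\nu)}p^{d(x)}\sum_{uv=x}(-p)^{\ell(v)}\,
\CS_{u^{-1}}\CS_v
\]
of $\Gamma[t_1,t_2,\ldots]$, with the inner sum over reduced
factorizations. By Theorem \ref{cycle}, for every $n\geq g$ the class
$\rho_n(\Theta)$ is that of the stratum indexed by $\nu$ for the group
$\mathrm{GSp}_{2n}$. Hence it is a combination of the Schubert classes of
the Lagrangian Grassmannian. Expand $\Theta$ in the basis $\{\CS_y\}$,
and take $n$ so large that every $y$ which occurs lies in $W_n$. We see
that each such $y$ is indexed by a strict partition, and so
$\Theta\in\Gamma$.

It follows that $\Theta$ is unchanged when we set all $t_i=0$. By
(\ref{coprod}), this gives
\[
\Theta=\sum_{x\in\cC(w_\nu)}p^{d(x)}F_x(Z,-pZ).
\]
The substitution $Z\mapsto(Z,-pZ)$ sends $Q_r$ to
$\sum_{i+j=r}(-p)^jQ_iQ_j$, and $\rho_g$ maps the latter to
$c_r(\E^\vee\oplus\E^{(p)})=c_r(\E^{(p)}-\E)$. Applying $\rho_g$ to
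$\Theta$ thus proves (\ref{siegeleq}).
\end{proof}

\begin{example}
We abbreviate $c_i(\E^{(p)}-\E)$ to $c_i$, and write elements of $W$ as
reduced words. The relations $\la_1^2=2\la_2$ and
$\la_2^2=2\la_1\la_3-2\la_4$ give
\begin{gather*}
c_1=(p-1)\la_1,\qquad c_2=(p-1)^2\la_2,\qquad
c_3=(p^3-1)\la_3-p(p-1)\la_1\la_2,\\
c_4=(p^2-1)^2\la_4-p(p-1)^2\la_1\la_3.
\end{gather*}
For $\nu=(3)$, the set $\cC(w_\nu)$ consists of $012$, $201$, $102$, and
$210$, with $d=0,1,2,3$. The first and last of these have Stanley
function $Q_3$, and the other two have $Q_3+Q_{2,1}=Q_1Q_2-Q_3$.
Therefore
\[
[Z_{(3)}]=(1+p^3)c_3+(p+p^2)(c_1c_2-c_3)=(p-1)(p^2-1)(p^3-1)\la_3.
\]
This agrees with the formula
$[Z_{(r)}]=(p-1)(p^2-1)\cdots(p^r-1)\la_r$ of \cite{vdG, EvdG} for the
locus of $p$-rank at most $g-r$.

For $\nu=(3,1)$, the set $\cC(w_\nu)$ consists of $0102$ and $2010$, with
$d=0,1$. Both have Stanley function $Q_{3,1}=Q_1Q_3-2Q_4$, so for all
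$g\geq 3$ we have
\[
[Z_{(3,1)}]=(1+p)(c_1c_3-2c_4)
=(p-1)^2\bigl((p^3+1)\la_1\la_3-2(p+1)(p^2+1)\la_4\bigr).
\]
For $g\geq 4$, solving for $\la_1\la_3$ gives
\[
\la_1\la_3=\frac{[Z_{(3,1)}]}{(p-1)^2(p^3+1)}+
\frac{2\,[Z_{(4)}]}{(p-1)^2(p^2-1)(p^6-1)}.
\]
Both coefficients are positive, in accordance with Theorem
\ref{effective}(b).
\end{example}

\end{document}
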